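# Shnirelman peak beyond the ergodic border in rough billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a circular billiard whose boundary has roughness $\kappa$ and $M\gg1$ harmonics. Above the chaos border $\kappa_c\sim M^{-5/2}$, localization and the Shnirelman peak in $p(s)$ are believed to end at the level number $N_e\sim\kappa^{-4}$. We prove that the peak persists at all higher energies for $\kappa$ up to $M^{-3/2-o(1)}$ if the harmonics decay as $1/m$, and up to $M^{-1-o(1)}$ if they are equal. All but a fraction $O(1/M)$ of the levels then have a partner at a stretched exponentially small distance. The cause is a hierarchy of invariant curves next to low resonances, which also confine the angular momentum.

---

In 1975, Shnirelman [1] found that the high levels of nearly integrable systems with time reversal symmetry come in almost degenerate pairs. The pairs give a sharp peak at the origin of the level spacing distribution $p(s)$ [2]. Frahm and Shepelyansky [3] observed this peak in a weakly rough disc and proposed a phase diagram for it. Resonance overlap gave them a border $\kappa_c\sim M^{-5/2}$ of global chaos. Above it, angular momentum diffuses at a rate $D$, and interference localizes the states on the length $\ell=D$. The peak should survive only up to $N_e\approx1/(64\kappa^4)$, where ergodic states and Wigner–Dyson statistics take over. The law $\ell=D$ was later derived from a $\sigma$ model [4], and the diagram was refined for harmonics of equal size [5]. These works assume that nothing obstructs the diffusion once $\kappa>\kappa_c$.

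Invariant tori are known to be such an obstruction. They underlie Shnirelman's theorem and its semiclassical version [6], and Gutkin [7] argued that they also pair the chaotic states of convex billiards. Popov [8] constructed exponentially accurate quasimodes on tori. Prange, Narevich and Zaitsev [9] described the states near resonances of nearly circular billiards. These results do not determine how rough the boundary may be, or at what energy the pairs appear. Lazutkin's caustics [10] are guaranteed only in a thin layer of grazing rays.

In this Letter, we prove that the ergodic border is absent in a range of roughness extending a power of $M$ above $\kappa_c$. The resonances of the $M$ harmonics have mean spacing $M^{-2}$, but around a fraction $p/q$ they leave a gap of width $1/(qM)$. We construct invariant curves in these gaps and show that they block the quantum motion, with estimates uniform in $M$ and in the energy. We treat the exact Dirichlet problem and make no assumption on the motion between the curves.

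The billiard $\Omega$ is that of [3], with boundary

$$x(\theta)=(1+\rho(\theta))e^{i\theta},\qquad \rho=\mathrm{Re}\sum_{m=2}^M\gamma_me^{im\theta}. \tag{1}$$

In the random models the $\gamma_m$ are independent centered complex Gaussians, and $\rho'$ has variance $\kappa^2$. Model (a) has $\mathbb E|\gamma_m|^2\propto m^{-2}$, as in [3]. Model (b) has $\mathbb E|\gamma_m|^2$ independent of $m$, as in [5]. Fix $0<\delta\le1/100$ and a small $a_0>0$, and put $\varepsilon=M^{-\delta}$. All constants depend only on $\delta$ and $a_0$, and $M$ is sufficiently large.

For each reduced fraction $p/q\in[a_0,1/2]$ with $q\le M$, we fix an angle $\omega=2\pi p/q-\nu$ such that

$$\frac{M^{-1-\delta}}q\le\nu\le\frac{2M^{-1-\delta}}q,\qquad |e^{im\omega}-1|\ge\frac{c\nu}{m^2}\quad(m\ge1). \tag{2}$$

This is possible for small $c$, since the $m$th condition excludes a fraction $O(c/m^2)$ of the interval for $\nu$. We call $p/q$ a *barrier* if

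$$\max|\rho'|+\max|\rho_\omega|\le\varepsilon\nu,\qquad \rho_\omega=\mathrm{Re}\sum_m m\gamma_m\cot\frac{m\omega}2\,e^{im\theta}. \tag{3}$$

At wave number $k$, its two *strips* are the intervals $|l\mp k\cos(\omega/2)|<k\nu/10$ of angular momenta. For a real normalized eigenfunction $\psi$ with eigenvalue $k^2$, write $u=\partial_n\psi=\sum_lu_le^{il\theta}$ on the boundary, and put $\Delta=\exp(-k^{\delta/60})$. Our results are as follows.

**(A)** *Every barrier carries an analytic invariant curve of the billiard map with rotation angle $\omega$. A fraction is a barrier whenever $\max|\rho|\le M^{-2-4\delta}/q^2$. In the random models, with probability at least $1-\exp(-M^\delta)$, all fractions with $q\le\min(M,q_*)$ are barriers, where*

$$q_*=M^{-3/2-4\delta}/\kappa\ \ \text{in (a)},\qquad q_*=(M^{-1-4\delta}/\kappa)^{2/3}\ \ \text{in (b)}. \tag{4}$$

**(B)** *Suppose $|u_l|\ge\Delta$ at $l_1<\dots<l_r$, and that between any two consecutive $l_i$ lies a strip of a barrier with $k\ge q^2M^{2+3\delta}$. Then at least $r$ levels, counted with multiplicity, lie within $\Delta$ of $k^2$.*

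**(C)** *If $1/2$ is a barrier and $K\ge4M^{2+3\delta}$, then all but a fraction $CM^{-1-\delta}$ of the levels with $K\le k\le2K$ have another level within $\Delta$.*

We begin with the rays. The gap around $p/q$ enters through the equation $b(t+\omega)-b(t)=A(t)$, where $A$ is periodic with zero mean. Let $\|\cdot\|_r$ be the supremum on $|\mathrm{Im}\,t|\le r/M$. For $0<d<\min(1,r)$ we claim

$$\|b'\|_{r-d}\le\frac\Gamma\nu\|A\|_r,\qquad \Gamma=C+C(M/d)^4e^{-cdM^\delta}. \tag{5}$$

Split $A$ by a de la Vallée Poussin mean. It keeps the harmonics $|m|\le m_0=\lfloor1/(2q\nu)\rfloor$, removes those with $|m|\ge2m_0$, and has norm at most 3 on each horizontal line. For the low part, summing the equation over $q$ steps gives

$$b'=\partial\,(e^{-q\nu\partial}-1)^{-1}\sum_{j=0}^{q-1}A(t+j\omega).$$

Here $\|q\nu\partial\|\le1$ by Bernstein's inequality, and the Taylor series of $z/(e^z-1)$ converges absolutely for $|z|\le1$. So this part is at most $C\|A\|_r/\nu$. Summing the harmonics $|m|>m_0$ with (2) gives the second term of $\Gamma$.

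For $A=\rho(t)+\rho(t+\omega)$ we have $b'=\rho_\omega$, and there is only a low part. Thus $\max|\rho_\omega|\le C\max|\rho|/\nu$. Together with $\max|\rho'|\le M\max|\rho|$, this proves the deterministic criterion in (A).

For the random models, note that $m\nu\le2\varepsilon/q$ when $m\le M$. If $q$ divides $m$, then $|\cot(m\omega/2)|\le2/(m\nu)$. Otherwise it is at most $Cq/|j|$, where $j$ is the least absolute residue of $mp$ modulo $q$. The latter terms give $\sum\cot^2\le CMq$. Hence the variances of $\rho_\omega(\theta)$ and $\rho'(\theta)$ are at most $C\kappa^2M^{1+2\delta}$ in (a), and $C\kappa^2qM^{2\delta}$ in (b). For $q\le q_*$ these bounds are below $C(\varepsilon\nu)^2M^{-2\delta}$. The maximum of a trigonometric polynomial of degree $M$ is at most twice its maximum on $10M$ equidistant points. A Gaussian tail bound, summed over these points and at most $M^2$ fractions, proves the probability statement.

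Now assume (3). Up to a constant it also holds in the norm $\|\cdot\|_8$. The boundary is convex, since $\rho''=O(\varepsilon)$. The chord length is $L(\theta,\theta')=2Z\sin\frac{\theta'-\theta}2$, where

$$Z^2=(1+\rho(\theta))(1+\rho(\theta'))+\left[\frac{\rho(\theta')-\rho(\theta)}{2\sin\frac{\theta'-\theta}2}\right]^2 .$$

This is analytic across the diagonal. By Cauchy's estimate, $Z-1$ and its first derivatives are $O(\varepsilon\nu)$, and its second derivatives are $O(\varepsilon)$. With subscripts denoting derivatives,

$$-L_1,\ L_2=\cos\tfrac{\theta'-\theta}2+O(\varepsilon\nu),\qquad L_{12},\ -L_{22}=\tfrac12\sin\tfrac{\theta'-\theta}2+O(\varepsilon). \tag{6}$$

We seek $h$ and $S$, with $h(t)-t$ and $S'$ periodic, such that

$$\Phi(t,t')=L(h(t),h(t'))-S(t')+S(t)$$

is constant on the line $t'=t+\omega$ and satisfies $\partial_{t'}\Phi=0$ there. Then $\partial_t\Phi=0$ there as well. It follows that $L_2(h(t-\omega),h(t))+L_1(h(t),h(t+\omega))=0$, which is the law of reflection.

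We use Kolmogorov's iteration for generating functions, as in [11], with the separation of slow harmonics familiar from averaging theory [12]. At step $n$ we work on the domain where $|\mathrm{Im}\,t|$, $|\mathrm{Im}\,t'|$ and $|\mathrm{Re}(t'-t)-\omega|$ are below $(4+2^{-n})/M$. Each use of (5) or of Cauchy's estimate costs a width $d/M$, with $d=2^{-n}/20$.

Let $A(t)$ be $\Phi(t,t+\omega)$ minus its mean, let $b$ be the corresponding solution in (5), and let $B(t)=\partial_{t'}\Phi(t,t+\omega)$. The induction hypothesis is

$$|b'|,\ |B|\le e_n\nu,\qquad \partial_{t'}^2\Phi=-\tfrac12\sin\tfrac\omega2+O(\varepsilon).$$

Start from $h=t$ and $S=t\cos(\omega/2)$. Then $A=\sin(\omega/2)[\rho(t)+\rho(t+\omega)]+O(\varepsilon^2\nu^2)$. So (3), (5) and (6) give $e_0=O(\varepsilon)$.

In one step, with $e=e_n$, we first add $b(t)+at$ to $S$. This makes $\Phi$ constant on the line and replaces $B$ by $\tilde B=B-b'(t+\omega)-a$. It changes $\partial_{t'}^2\Phi$ by $O(e/d)$, because $M\nu\le1$. Let $H(t)$ be the new value of $\partial_{t'}^2\Phi$ on the line. Choose $a=O(e\nu)$ so that $Y=-\tilde B/H$ has zero mean, and solve $w(t+\omega)-w(t)=Y$ with $w(0)=0$. Then $Y=O(e\nu)$ and $w'=O(\Gamma e)$.

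Next we compose $h$ and $S$ with the inverse $\phi$ of $t\mapsto t-w(t)$. If $t=\phi(s)$ and $\phi(s+\omega)=t+\omega+\tau$, then

$$\tau=Y(t)+w(t+\omega+\tau)-w(t+\omega)=Y(t)+O(\Gamma e^2\nu).$$

Thus $\tau=O(e\nu)$. Since $w$ is real on the real axis, $\phi$ maps the next domain into the present one when $\Gamma e\ll d$. Taylor expansion in $\tau$ gives

$$A_{\rm new}=O(e^2\nu^2),\qquad B_{\rm new}=\phi'\,[\tilde B+H\tau+O(M\tau^2/d)]=O\big((\Gamma+d^{-1})e^2\nu\big).$$

The new second derivative is $\phi'^2\partial_{t'}^2\Phi+\phi''\partial_{t'}\Phi$. Here $\partial_{t'}\Phi=O(1/M)$ and $\phi''=O(M\Gamma e/d)$, so its values change by $O(\Gamma e/d)$. Applying (5) to $A_{\rm new}$, we obtain

$$e_{n+1}\le C(\Gamma_n+2^n)e_n^2 .$$

For any fixed number of steps, $\Gamma_n\le C$ once $M$ is large. A fixed number of steps therefore brings $e_n$ below $M^{-10}$. Afterwards we use $\Gamma_n\le C16^nM^4$, and the numbers $x_n=C'32^{n+1}M^4e_n$ obey $x_{n+1}\le x_n^2$. Hence $\sum2^n\Gamma_ne_n=O(\varepsilon)$, which closes the induction and gives convergence. This proves (A).

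Each step multiplies $h'$ by $1+O(\Gamma e)$ and changes the values of $h(t+\omega)-h(t)$ by $O(\tau)$. For $|\mathrm{Im}\,t|<4/M$ the limit thus satisfies

$$h'=1+O(\varepsilon),\qquad S'=h'\eta,\qquad \eta=L_2(h(t-\omega),h(t))=\cos\tfrac\omega2+O(\varepsilon\nu). \tag{7}$$

Put $\sigma=t'-t$ and $P(\sigma)=\cos(\sigma/2)-\cos(\omega/2)$. For $0\le\mathrm{Re}\,\sigma\le2\pi$ we have $\partial_t\partial_{t'}\Phi=\frac12\sin(\sigma/2)+O(\varepsilon)$. Integration from the line $\sigma=\omega$ gives

$$\partial_{t'}\Phi,\ -\partial_t\Phi=P(\sigma)+O(\varepsilon|\sigma-\omega|),\qquad |P(\sigma)|\asymp|\sigma-\omega|. \tag{8}$$

We pass to the waves. Let $G$ be the boundary integral operator with kernel $\frac i4H_0^{(1)}(k|x-y|)$, and let $F$ have twice the normal derivative in $x$ of this kernel. The single layer potential of a smooth density $v$ solves the Helmholtz equation in $\Omega$. It has boundary value $Gv$ and normal derivative $v-\frac12(1-F)v$. Since $\psi$ is the potential of $u$, we have the exact equations [13]

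$$Gu=0,\qquad (1-F)u=0. \tag{9}$$

Rellich's identity $\oint(x\cdot n)u^2=2k^2$ gives $\|u\|\asymp k$.

Fix a barrier. Let $j(t)=|dx/dt|$, and let $\chi(t)$ be the cosine of the angle of incidence on the invariant curve. Both extend analytically and stay close to positive constants. With $\mu=\sqrt{j/\chi}$, define

$$f(t)=\mu(t)e^{ikS(t)}u(h(t))=\sum_\xi f_\xi e^{i\xi t}.$$

Here $\xi$ runs over a translate of $\mathbb Z$. We keep the names $G$ and $F$ for the transformed operators. Each has the form

$$\int_0^{2\pi}\mathcal A(t,\sigma)\,e^{ik\Phi(t,t+\sigma)}f(t+\sigma)\,d\sigma,$$

where $\mathcal A$ contains the Hankel function with its factor $e^{ikL}$ removed.

When $f$ is a finite sum of exponentials, we deform the path to

$$\sigma=s+\frac{i\beta(s)}{100}\,\mathrm{sgn}(\omega-s),\qquad \beta(s)=\min\big(M^{-1},\,s,\,|s-\omega|,\,2\pi-s\big).$$

On this path, for $|\mathrm{Im}\,t|\le1/M$, we claim

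$$\mathrm{Im}\,\Phi\ge c\,\beta(s)\,|s-\omega|. \tag{10}$$

First, the $t$ derivative of $\Phi(t,t+s)$ is $O(\varepsilon M\beta|s-\omega|)$. If $\beta=1/M$, this follows by adding the two derivatives in (8). Otherwise let $s_0$ be the nearest of $0,\omega,2\pi$. The value $\Phi(t,t+s_0)$ does not depend on $t$, and by (8)

$$\Phi(t,t+s)-\Phi(t,t+s_0)-\int_{s_0}^sP=O(\varepsilon\beta|s-\omega|).$$

Cauchy's estimate gives the same bound on the derivative. Moving $t$ off the real axis therefore changes $\mathrm{Im}\,\Phi$ by $O(\varepsilon\beta|s-\omega|)$. By (8), moving $\sigma$ then adds $\beta|P(s)|(1+O(\varepsilon))/100$. This proves (10).

On the path, $|\arg L|\le\pi/4$ and $n\cdot(x-y)=O(|L|^2)$. The usual Hankel estimates give $\mathcal A=O(\sqrt k)$ for $F$. For $G$, the amplitude is bounded apart from logarithmic singularities at the ends. Applied to $e^{i\xi't}$, either operator yields $e^{i\xi't}$ times a periodic function bounded by $k^Ce^{|\xi'|/(100M)}$ in the strip. Consequently

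$$|G_{\xi\xi'}|+|F_{\xi\xi'}|\le k^C\exp\!\left[-\frac{|\xi-\xi'|-|\xi'|/100}M\right]\quad\text{for all }\xi,\xi'. \tag{11}$$

At low frequencies $F$ is close to a rotation. Let $M\le\Lambda\le\sqrt k$, and let $f$ contain only frequencies $|\xi|\le2\Lambda$. We claim that in the $L^2$ norm on any line $\mathrm{Im}\,t=y$ with $|y|\le1/M$,

$$\|Ff-e^{i\lambda}f(\cdot+\omega)\|\le C\Lambda k^{-1/2}\|f\|,\qquad \lambda=k\Phi(t,t+\omega)+\pi/2. \tag{12}$$

Put $\tau=\sigma-\omega$. Parseval's identity gives $\|f(\cdot+\sigma)-f(\cdot+\omega)\|\le2\Lambda|\tau|e^{2\Lambda|\mathrm{Im}\,\tau|}\|f\|$. Since $\Lambda^2\le k$, the exponential is absorbed by (10). Also $\int\sqrt k\,|\tau|e^{-ck\beta|s-\omega|}ds=O(k^{-1/2})$, because $k\ge M^2$. So we may replace $f(t+\sigma)$ by $f(t+\omega)$, and it remains to evaluate $\int\mathcal Ae^{ik\Phi}d\sigma$.

By (10), the part $|s-\omega|>1/M$ contributes $O(M/\sqrt k)$. On the remaining straight segment, the amplitude is $\mathcal A(t,\omega)+O(\sqrt kM|\tau|)$ and the phase is quadratic up to $O(M|\tau|^3)$. These errors also contribute $O(M/\sqrt k)$. Let a superscript $+$ denote evaluation at $t+\omega$. At $\tau=0$,

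$$-\partial_{t'}^2\Phi=\partial_t\partial_{t'}\Phi=\frac{jj^+\chi\chi^+}L,\qquad \mathcal A=-ie^{-3\pi i/4}\sqrt{\frac k{2\pi L}}\;\frac{\chi j^+\mu}{\mu^+}\,\big(1+O(k^{-1})\big).$$

By the choice of $\mu$, the Gaussian integral equals $e^{i\lambda}(1+O(k^{-1}))$. This proves (12).

We next find a window of frequencies that is out of resonance. Take

$$\Lambda=M^{1+\delta/2},\ \ g=c\Lambda\nu\quad(k\le M^{25});\qquad \Lambda=k^{1/8},\ \ g=c\nu/\Lambda^2\quad(k>M^{25}).$$

For $k\ge q^2M^{2+3\delta}$, both cases satisfy

$$\Lambda/\sqrt k\ll g,\qquad \Lambda\ll k\nu,\qquad \Lambda/M\ge k^{\delta/50}.$$

Moreover $|e^{im\omega}-1|\ge2g$ for integers $2\Lambda\le m\le4\Lambda$. In the first case this holds because $m\nu\ll1/q$, and in the second it follows from (2). Hence $|1-e^{i\lambda+i\xi\omega}|\ge g$ throughout at least one of the windows $\pm[\Lambda,2\Lambda]$. Let $\xi_0$ be the center of such a window and $\Pi$ the projector onto it.

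By (12) and a Neumann series, $\Pi(1-F)\Pi$ has an inverse of norm at most $2/g$ on every line $|y|\le1/M$. As in the Combes–Thomas method [14], its entries are then at most $(2/g)e^{-|\xi-\xi'|/M}$.

Return to the eigenfunction. By (9), $\Pi(1-F)\Pi f=\Pi F(1-\Pi)f$. If $|\xi-\xi_0|\le\Lambda/4$ and $\xi'$ is outside the window, then $|\xi-\xi'|\ge\Lambda/4$ and $|\xi'|\le9|\xi-\xi'|$. With (11) we get

$$|f_\xi|\le k^Ce^{-\Lambda/(5M)}\qquad(|\xi-\xi_0|\le\Lambda/4). \tag{13}$$

Split $f=f_>+f_<$ at $\xi_0$, and let $T$ be $G$ or $1-F$. Since $Tf_>=-Tf_<$, every coefficient of $Tf_>$ is a sum of terms $T_{\xi\xi'}f_{\xi'}$ with $\xi$ and $\xi'$ on opposite sides of $\xi_0$. For $|\xi'-\xi_0|\le\Lambda/4$ we use (13). Otherwise we use $|\xi'|\le7|\xi'-\xi_0|$. Then (11) gives

$$|(Tf_>)_\xi|\le k^Ce^{-\Lambda/(6M)}e^{-|\xi-\xi_0|/M}.$$

Call a quantity *negligible* if it is $O(k^Ce^{-\Lambda/(6M)})$. Such a quantity is smaller than any fixed power of $\Delta$. Define the density $v$ by $v(h(t))=\mu^{-1}e^{-ikS}f_>$. We have shown that $Gv$ and $(1-F)v$ are negligible in $C^2$.

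The density $v$ is the part of $u$ on one side of a strip. Indeed,

$$v_l=\sum_{\xi>\xi_0}\frac{f_\xi}{2\pi}\int_0^{2\pi}\frac{h'}\mu\,e^{i(\xi t-kS-lh)}\,dt .$$

The derivative of the phase is $\xi-(k\eta+l)h'$. If $l$ lies to the left of the strip at $-k\cos(\omega/2)$, its real part is at least $\xi+k\nu/20$ by (7). Shifting $t$ by $i/M$ and using $\Lambda\ll k\nu$ shows that $v_l$ is negligible. The opposite shift, applied to $f_<$, shows that $u_l-v_l$ is negligible to the right of the strip. Since $u$ is real, $u-\bar v$ has the same properties for the strip at $+k\cos(\omega/2)$.

We can now prove (B). Let $V$ be the complex span of the normal derivatives of the eigenfunctions with levels within $\Delta$ of $k^2$. From the potential of $v$, subtract a cut-off radial extension of its boundary value $Gv$. The result $W$ vanishes on the boundary, and both $(\nabla^2+k^2)W$ and $\partial_nW-v$ are negligible in $L^2$.

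For functions vanishing on the boundary we have [15]

$$\|W\|_{H^2}\le C\|\nabla^2W\|,\qquad \|\partial_nW\|^2\le C\|W\|_{H^1}\|W\|_{H^2}. \tag{14}$$

The constants are uniform, because $\Omega$ is convex and $C^2$ close to the disc. The spectral component of $W$ outside $[k^2-\Delta,k^2+\Delta]$ has a Laplacian of norm at most $(1+k^2/\Delta)\|(\nabla^2+k^2)W\|$. So $v$ lies within $\Delta^3$ of $V$, and so does $u-\bar v$.

Take $v^{(1)}=u$, and for $i\ge2$ let $v^{(i)}$ be the density just constructed for a strip between $l_{i-1}$ and $l_i$. Up to negligible errors, the matrix $v^{(i)}_{l_j}$ equals $u_{l_j}$ for $j\ge i$ and vanishes for $j<i$. This triangular matrix has an inverse of norm at most $2/\Delta$. Since $r\le2M^2+1$, it stays invertible when each $v^{(i)}$ is replaced by the nearest element of $V$. Thus $\dim V\ge r$, which is (B).

The Shnirelman peak follows from the barrier $1/2$, whose strips lie inside $|l|<k\nu$. We have $|u_{-l}|=|u_l|$. So by (B), a level without a partner within $\Delta$ has $|u_l|<\Delta$ for all $|l|\ge k\nu$. The trace bound $\|u\|_{H^{1/2}}\le Ck^2$ controls the tail $|l|>k^4$. Hence such a level satisfies $\sum_{|l|<k\nu}|u_l|^2\ge ck^2$.

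On the other hand, (14) gives $\|\partial_n\sum c_\alpha\psi_\alpha\|^2\le CK^3\sum|c_\alpha|^2$ for eigenfunctions with $k_\alpha\le2K$. By duality, $\sum_\alpha|u_{\alpha,l}|^2\le CK^3$ for each $l$. Summing over $|l|<2K\nu$ shows that at most $CK^2\nu$ levels in the octave are unpaired. Comparison with the inscribed and circumscribed discs shows that the octave contains $(3/4+o(1))K^2$ levels. This proves (C).

These results change the phase diagram. The peak occurs with high probability for $\kappa\le M^{-3/2-5\delta}$ in model (a), and for $\kappa\le M^{-1-5\delta}$ in model (b). At all $N\approx k^2/4\ge CM^{4+6\delta}$ it contains at least a fraction $1/2-O(1/M)$ of the spacings, which excludes Wigner–Dyson statistics. In model (b) this covers, up to an arbitrarily small power of $M$, the whole range $\kappa_c<\kappa\lesssim1/M$ in which [5] predicts a direct passage from localization to ergodicity.

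The other barriers confine the states. By (4), the condition $k\ge q^2M^{2+3\delta}$ holds for all $q\le q_*$ already below the proposed ergodic border $k=1/(4\kappa^2)$. Let $Q=\min(M,q_*)\ge2$. Consecutive fractions with denominators up to $Q$ differ by $O(1/Q)$, so the strips divide the range $|l|\le k\cos\pi a_0$ into cells of width $O(k/Q)$. If a strip separated two values $0\le l<l'$ with amplitudes at least $\Delta$, then (B) applied to $-l',l,l'$ would give three levels within $\Delta$. Thus, for every state outside such a triple cluster, all values of $|l|$ with $|u_l|\ge\Delta$ lie in one interval that contains no strip. In model (a) the relative cell width is $O(\kappa M^{3/2+4\delta}+1/M)$ at every energy, whereas the estimate $\ell/k=D/k\sim k\kappa^2$ grows without bound.

The exponents are sharp in two senses. The deformation $\rho=\cos(M\theta)/(M^2+1)$ is convex and has points of zero curvature. By Mather's theorem [16], such a billiard has no invariant curve encircling the phase cylinder. So the exponent 2 in the deterministic criterion of (A) cannot be lowered.

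In model (a), the exponent $3/2$ is optimal for a curve in the layer $|\eta|\le1/M$. Suppose that $\max|\rho'|\le\varepsilon/M$ and that there is an invariant curve in this layer. By Birkhoff's theorem it is a Lipschitz graph $\eta=S'(\theta)$. Its bounce map satisfies $\theta_1=\theta+\pi+O(1/M)$, and differentiation shows that $L(\theta,\theta_1)-S(\theta_1)+S(\theta)$ is constant. Add this identity for two bounces. The $S$ terms are constant up to $O(M^{-2})$, and each chord equals $2+\rho(\theta)+\rho(\theta+\pi)+O(M^{-2})$. Hence $|\gamma_2|\le CM^{-2}$. Since $\gamma_2$ has typical size $\kappa/\sqrt M$, the probability of such a curve tends to zero for $M^{-3/2}\ll\kappa\le M^{-1-2\delta}$.

Some questions remain open. We have not proved that all non-grazing curves disappear above $M^{-3/2}$, nor bounded the number of accidental triple clusters. Inside a cell the motion may well be chaotic, with localization on the length $D$ while $D$ is below the cell width. Our constants are not computed, so the theorems make no prediction for the data at $M=20$ in [3].

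In conclusion, resonance overlap does not give the border of global chaos in rough billiards. Invariant curves next to low resonances survive to a much larger roughness, and up to that roughness the Shnirelman peak persists at arbitrarily high energy.

---

[1] A. I. Shnirelman, Usp. Mat. Nauk **30**(4), 265 (1975); addendum to V. F. Lazutkin, *KAM Theory and Semiclassical Approximations to Eigenfunctions* (Springer, 1993).

[2] B. V. Chirikov and D. L. Shepelyansky, Phys. Rev. Lett. **74**, 518 (1995).

[3] K. M. Frahm and D. L. Shepelyansky, Phys. Rev. Lett. **78**, 1440 (1997), cond-mat/9612118.

[4] K. M. Frahm, Phys. Rev. B **55**, R8626 (1997), cond-mat/9702145.

[5] K. M. Frahm and D. L. Shepelyansky, Phys. Rev. Lett. **79**, 1833 (1997), cond-mat/9702135.

[6] S. Dobrokhotov and M. Rouleux, arXiv:1206.5409.

[7] B. Gutkin, arXiv:0704.3289.

[8] G. Popov, Ann. Henri Poincaré **1**, 223 and 249 (2000).

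[9] R. E. Prange, R. Narevich and O. Zaitsev, Phys. Rev. E **59**, 1694 (1999), chao-dyn/9807021.

[10] V. F. Lazutkin, Math. USSR Izv. **7**, 185 (1973).

[11] M. Levi and J. Moser, Proc. Symp. Pure Math. **69**, 733 (2001).

[12] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[13] For the boundary operator as a quantized billiard map, see E. B. Bogomolny, Nonlinearity **5**, 805 (1992), and A. Hassell and S. Zelditch, Commun. Math. Phys. **248**, 119 (2004).

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Chs. 1 and 3.

[16] J. N. Mather, Ergodic Theory Dynam. Systems **2**, 397 (1982).
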